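# Lipschitz estimates for parabolic systems under an entropy condition on the coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove interior and Dirichlet boundary Lipschitz estimates for $\partial_t-\operatorname{div}(A(x,t)\nabla)$ whenever the set of spatial translates of $A$ has integrable metric entropy. In time, only measurability is assumed. For $A(x/\varepsilon,t/\varepsilon^k)$ this extends the estimates of Geng and Shen from $r\ge\varepsilon+\varepsilon^{k/2}$ to the optimal range $r\ge\varepsilon$ and removes time periodicity. The theorem also covers Dini continuous quasiperiodic coefficients with arbitrary frequencies, infinitely many unseparated scales, and discontinuous incommensurate structures. The entropy condition fails to suffice at its endpoint.

## 1. Introduction

Write $\mathcal P_A=\partial_t-\operatorname{div}(A\nabla)$, acting on $\mathbb R^m$-valued functions. Throughout, $A$ is real and measurable on $\mathbb R^d\times\mathbb R$, and
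$$A\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A\xi|\le\mu^{-1}|\xi|\qquad(\xi\in\mathbb R^{m\times d}).\tag{1.1}$$
Let $Q_r=B_r\times(-r^2,0)$, and let $\underline L^p(E)$ denote $L^p$ with respect to normalized measure on $E$. A Lipschitz estimate bounds $\|\nabla u\|_{\underline L^2(Q_r)}$ by $\|\nabla u\|_{\underline L^2(Q_R)}$ and the data, uniformly in $r<R$.

### 1.1. Known results

Geng and Shen [GS] proved interior and boundary Lipschitz estimates for $A(x/\varepsilon,t/\varepsilon^k)$, with $A$ measurable and periodic in both variables. Their range is $r\ge\varepsilon+\varepsilon^{k/2}$, which they describe as "more or less necessary".

Geng and Niu [GN] reached all scales for locally periodic coefficients under Hölder continuity assumptions. Niu [N] treated several separated periodic scales in space and time, and Geng and Shi [GSh] treated space-time almost periodic coefficients. Nyström [Ny] proved large-scale Poisson kernel and Green function estimates for scalar equations in a half-space, with coefficients periodic in space only. His argument uses positivity and boundary comparison.

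For elliptic operators, the strongest relevant results I know are the following.

- Niu, Wang, Xu and Zhuge [NWXZ] proved the interior Lipschitz estimate for $B(Mx)$, with $B$ Hölder continuous on a torus, uniformly in the matrix $M$. This settled a conjecture of [NZ1]. They remark that their theorem extends to systems and to the boundary.
- Shen, Xu and Zhuge [SXZ] treated infinitely many periodic scales. They assume quantitative scale separation and $\sum n^{1+\tau}c_n<\infty$ for some $\tau>0$. Here $c_n$ bounds the $n$-th term of the coefficient and its derivative in each variable.
- Armstrong and Shen [ASh] treated the Dirichlet problem when the modulus of almost periodicity is $O((\log R)^{-N})$ with $N>5/2$. See also Zhuge [Z], who uses different moduli.

### 1.2. New results

Use the parabolic metric $|(x,t)|=\max(|x|,|t|^{1/2})$. Its balls are
$$Z_r(x,t)=B_r(x)\times(t-r^2,t+r^2).$$
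By the parabolic Meyers estimate [GiS], we can fix a finite $q=q(d,m,\mu)\ge4(d+2)$ such that
$$\|\nabla v\|_{\underline L^{2q/(q-2)}(Z_r)}\le C\|\nabla v\|_{\underline L^2(Z_{2r})}\tag{1.2}$$
whenever $\mathcal P_Av=0$ in $Z_{2r}$ and $A$ satisfies (1.1). Put
$$\|B\|_{(s)}=\sup_X\|B\|_{\underline L^q(Z_s(X))},\qquad \|B\|_{(0)}=\|B\|_\infty .$$
These norms are translation invariant. Fubini's theorem (for $s\ge s'$) and inclusion (for $s<s'$) give
$$\|B\|_{(s)}\le2\max(1,s'/s)^{1/4}\|B\|_{(s')}\qquad(s>0,\ s'\ge0).\tag{1.3}$$

Let $A^y(x,t)=A(x+y,t)$, and define for $j\in\mathbb Z$
$$\omega_j=\sup_{|y|\le2^{j+1}}\ \min_{|z|\le2^j}\|A^y-A^z\|_{(2^j)},\qquad W(r,R)=\sum_{r\le2^j\le R}\omega_j .$$
The minimum exists by lower semicontinuity, and $\omega_j\le2/\mu$. The number $\omega_j$ measures how much the set of translates grows when the permitted translation length doubles.

Fix $\alpha\in(0,1)$. We treat two cases together.

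**Interior case.** Here $D_r=Q_r$, $R>0$ is arbitrary, and $[f]_R=0$.

**Boundary case.** Here $D_r=Q_r\cap\{x_d>\varphi(x')\}$ and $R\le R_0$, where $\varphi\in C^1$, $\varphi(0)=0$ and $|\nabla\varphi(x')|\le(|x'|/R_0)^\alpha$. The solution equals $f(x',t)$ on $Q_R\cap\{x_d=\varphi(x')\}$. We let $[f]_R$ be the least $b$ such that, for $X=(x',t)$ and $Y=(y',s)$ in $\{|x'|<R/2,\ -R^2/4<t\le0\}$,
$$|\nabla'f(X)|\le b,\qquad |\nabla'f(Y)-\nabla'f(X)|\le bR^{-\alpha}|Y-X|^\alpha,$$
$$|f(Y)-f(X)-\nabla'f(X)(y'-x')|\le bR^{-\alpha}|Y-X|^{1+\alpha}.$$
The numbers $\omega_j$ are unchanged by rigid motions, so this covers every boundary point of a $C^{1,\alpha}$ domain. In the notation of [GS], $[f]_R\le CR^{-1}\|f\|_{C^{1+\alpha}(\Delta_R)}$.

For the equation $\mathcal P_Au=F+\operatorname{div}g$, set
$$\mathsf F_R=[f]_R+\sup_{0<\rho\le R}\Big(\frac R\rho\Big)^\alpha\Big(\rho\|F\|_{\underline L^2(D_\rho)}+\inf_{\xi\in\mathbb R^{m\times d}}\|g-\xi\|_{\underline L^2(D_\rho)}\Big).$$
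This quantity is nondecreasing in $R$. If $\alpha\le1-(d+2)/p$, the contribution of $F$ is at most $CR\|F\|_{\underline L^p(D_R)}$. For time-independent $F$, it is enough that $\alpha\le1-d/p$.

**Theorem 1.** *Let $A$ satisfy (1.1), and let $u$ be a weak solution of $\mathcal P_Au=F+\operatorname{div}g$ in $D_R$, in either case. Then for all $0<r<R$,*
$$\|\nabla u\|_{\underline L^2(D_r)}\le Ce^{CW(r,R)}\big(\|\nabla u\|_{\underline L^2(D_R)}+\mathsf F_R\big),\qquad C=C(d,m,\mu,\alpha).$$

**Theorem 2.** *Let $\varepsilon\ge0$, and let $\Gamma\subset\mathbb R^d$ be an additive subgroup meeting every closed ball of radius $\varepsilon$. Let $\mathcal N(\eta)$ be the maximal number of translates $A^z$, $z\in\Gamma$, whose pairwise $\|\cdot\|_{(\varepsilon)}$-distances exceed $\eta$. Then*
$$\sum_{2^j\ge8\varepsilon}\omega_j\le4\mathcal I,\qquad \mathcal I:=\int_0^\infty\log_2\mathcal N(\eta)\,d\eta .$$
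*Consequently, if $\mathcal I<\infty$, then for $0<r<R$ with $r\ge\varepsilon$,*
$$\|\nabla u\|_{\underline L^2(D_r)}\le C\big(\|\nabla u\|_{\underline L^2(D_R)}+\mathsf F_R\big),\qquad C=C(d,m,\mu,\alpha,\mathcal I).\tag{1.4}$$

In the next statement $B$ is Borel and satisfies (1.1), with no regularity or periodicity in $t$. The torus $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ carries the maximum metric.

**Corollary 3.** *The interior and boundary estimate (1.4) holds in each of the following situations.*

**(a) Periodicity in space only.** *$A=B(x/\varepsilon,t)$, where $B$ is $\mathbb Z^d$-periodic in its first variable. The range is $r\ge\varepsilon$, and $C=C(d,m,\mu,\alpha)$.*

**(b) Arbitrary frequencies.** *$A=B(x/\varepsilon,Mx,t)$, where $M\in\mathbb R^{n\times d}$, $B$ is defined on $\mathbb T^d\times\mathbb T^n\times\mathbb R$, and*
$$|B(y,\theta,t)-B(y,\theta',t)|\le\varrho(|\theta-\theta'|),\qquad\int_0^1\varrho(s)\frac{ds}s<\infty,$$
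*with $\varrho$ nondecreasing. The range is $r\ge\varepsilon$, or all $r>0$ if $B$ does not depend on $y$. The constant is independent of $M$ and $\varepsilon$.*

**(c) Infinitely many scales.** *$A=B(M_1\cdot x,M_2\cdot x,\dots,t)$, where $M_i\in\mathbb R^d$, $B$ is defined on $\mathbb T^{\mathbb N}\times\mathbb R$, and*
$$|B(\theta,t)-B(\theta',t)|\le\sum_nc_n\min\Big(1,\sum_{i\le n}|\theta_i-\theta_i'|\Big),\qquad\sum_n n\log(n+1)\,c_n<\infty,$$
*with $c_n\ge0$. The range is all $r>0$, and the constant is independent of the $M_i$.*

**(d) Discontinuous incommensurate structures.** *$A=B(b_1(L_1^{-1}x),\dots,b_n(L_n^{-1}x),t)$. Here the $b_i:\mathbb T^d\to[0,1]$ have bounded variation, $B$ is uniformly Lipschitz in its first $n$ variables, and the $L_i$ are invertible matrices with $|L_i|\le\varepsilon$. The range is $r\ge\varepsilon$, and the constant is independent of the $L_i$ and $\varepsilon$.*

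**(e) Almost periodicity in space.** *$A=B(x/\varepsilon,t)$, where*
$$\rho_B(s)=\sup_y\inf_{|z|\le s}\|B^y-B^z\|_\infty\quad\text{satisfies}\quad\int_1^\infty\rho_B(s)\frac{ds}s<\infty .$$
*The range is $r\ge\varepsilon$, and the constant is independent of $\varepsilon$.*

When all $r>0$ are allowed, Lebesgue differentiation gives pointwise gradient bounds. These statements compare with earlier work as follows.

- Part (a) contains Theorems 1.1 and 1.2 of [GS]. It shows that neither time periodicity nor the restriction $r\ge\varepsilon^{k/2}$ is needed.
- Part (b) contains the Lipschitz theorem of [NWXZ]. It weakens Hölder to Dini continuity, allows one merely measurable periodic variable, and applies to parabolic systems up to the boundary.
- Part (c) removes scale separation from [SXZ] and weakens the summability hypothesis. A slow variable can locally be treated as another periodic variable, by reflection.
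- Part (e) lowers the exponent $N>5/2$ of [ASh] to $N>1$.

To my knowledge, Theorems 1 and 2 and parts (b)–(e) are new even for scalar elliptic equations. Section 7 shows that the range in (a) and the exponential dependence on $W$ are optimal, and that $\log\mathcal N(\eta)=O(1/\eta)$ does not suffice. Neumann conditions and convergence rates are not considered.

### 1.3. Method and credit

If the nearby $\omega_j$ are small, then $A$ is locally close to a coefficient that is periodic in $x$. We define a homogenization defect that is Lipschitz in $A$, and we show that spatial periodicity contracts it when the scale increases. The resulting errors are linear in the $\omega_j$, hence summable. The effective coefficients depend on the scale and on time.

Several ingredients have earlier sources.

- The final iteration follows Avellaneda–Lin [AL], Armstrong–Smart [ASm] and [ASh]. That the errors need only be summable, and not monotone, is stressed in [NWXZ].
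- Measuring the flux of arbitrary solutions in a weak norm is inspired by the coarse-graining theory of Armstrong–Kuusi [AK].
- Lattice differences of solutions are used by Moser–Struwe [MS].
- Correctors on a spatial torus without time periodicity appear in [KPP, Ny].
- A different reperiodization argument appears in [NZ2].
- Theorem 2 uses the distinct-subset-sums argument familiar from additive combinatorics.

Standard energy estimates and the solvability of initial-Dirichlet problems are used without comment.

## 2. The entropy bound

**Proof of Theorem 2.** Suppose $2^j\ge8\varepsilon$ and $\omega_j>2\eta$. By (1.3) there is $y_j$ with $|y_j|\le2^{j+1}$ such that $\|A^{y_j+z}-A\|_{(\varepsilon)}>\eta$ for all $|z|\le2^j$. Choose $\gamma_j\in\Gamma$ with $|\gamma_j-y_j|\le\varepsilon$. Then
$$|\gamma_j|\le\tfrac{17}8\,2^j,\qquad\|A^{\gamma_j+z}-A\|_{(\varepsilon)}>\eta\quad\text{for }|z|\le\tfrac78\,2^j .$$

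Let $J$ be a finite set of such indices, all of the same parity. Consider the sums $\sum_{j\in S}\gamma_j$ for $S\subset J$. The sums for two different subsets differ by $\pm(\gamma_j+z)$, where $j$ is the largest index at which the subsets differ and
$$|z|\le\tfrac{17}8\,2^j\big(\tfrac14+\tfrac1{16}+\cdots\big)=\tfrac{17}{24}\,2^j<\tfrac78\,2^j .$$
The corresponding $2^{|J|}$ translates of $A$ are therefore pairwise more than $\eta$ apart, so $2^{|J|}\le\mathcal N(\eta)$. Counting both parities,
$$\#\{j:2^j\ge8\varepsilon,\ \omega_j>2\eta\}\le2\log_2\mathcal N(\eta).$$
Integration in $\eta$ gives the first assertion. Estimate (1.4) follows from Theorem 1, since each of the boundedly many remaining terms is at most $2/\mu$. ∎

**Proof of Corollary 3.** Suppose that for each integer $T\ge0$ the translates can be split into at most $2^{cT}$ sets of diameter at most $e_T$, with $e_T$ nonincreasing. Then $\log_2\mathcal N(\eta)\le c\,\#\{T:e_T>\eta\}$, and so
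$$\mathcal I\le c\sum_{T\ge0}e_T.\tag{2.1}$$
Note also that changing $\varepsilon$ by a dimensional factor changes $W(\varepsilon,R)$ by a bounded amount.

*(a), (b).* Take $\Gamma=\varepsilon\mathbb Z^d$, or $\Gamma=\mathbb R^d$ if there is no $y$-dependence. In (a), $\mathcal N=1$. In (b), split $\mathbb T^n$ into $2^{nT}$ equal cubes and sort $z\in\Gamma$ by the cube containing $Mz$. Then (2.1) applies with $e_T=\varrho(2^{-T})$.

*(c).* Take $\Gamma=\mathbb R^d$ and $\varepsilon=0$. Put $\lambda_n=n\log_2(n+1)$ and $k_n=\lfloor(T/\lambda_n)^{1/2}\rfloor$. Let $n_T\le T$ be the number of $n$ with $k_n\ge1$. For each $n\le n_T$, split the $n$-th circle into $T2^{k_n}$ equal arcs.

For $T\ge1$ we have $n_T\log_2T\le2T$, as one sees by treating $n_T\ge\sqrt T$ and $n_T<\sqrt T$ separately. Also $\sum_nk_n\le\sum_{k\ge1}T/k^2\le2T$. Hence there are at most $2^{4T}$ cells.

Within one cell, $\sum_{i\le n}|\theta_i-\theta_i'|\le2^{-k_n}$ for $n\le n_T$. So we may take $e_T=\sum_nc_n2^{-k_n}$, and then $\sum_Te_T\le C\sum_n\lambda_nc_n$.

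*(d).* The average of a nonnegative $L_i\mathbb Z^d$-periodic function over a ball of radius $\varepsilon$ is at most $(1+\sqrt d)^d$ times its cell average. Moreover,
$$\int_{\mathbb T^d}|b_i(\cdot+h)-b_i|^q\le\int_{\mathbb T^d}|b_i(\cdot+h)-b_i|\le C|h| .$$
Sort $z\in\Gamma=\mathbb R^d$ by the position of $(L_i^{-1}z)_i$ in $\mathbb T^{nd}$. Then (2.1) applies with $c=nd$ and $e_T=C2^{-T/q}$.

*(e).* Here $\omega_j\le\rho_B(2^j/\varepsilon)$, so Theorem 1 applies directly. ∎

## 3. The defect and its contraction

In Sections 3 and 4, constants depend only on $d,m,\mu$ unless stated otherwise. For a function $\psi$ put
$$|\psi|_r=\sup|\psi|+r^{1/2}\sup_{X\ne Y}\frac{|\psi(X)-\psi(Y)|}{|X-Y|^{1/2}} .$$

Let $a=a(t)$ be a bounded measurable coefficient, not necessarily elliptic. For $\lambda\in\{2,4,8\}$, the *defect* $\mathcal D_\lambda(A,a;x,r)$ is the least number $\mathcal D$ such that
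$$\Big|\int(A-a)\nabla v\cdot\psi\Big|\le\mathcal D\,|Z_r|^{1/2}\,\|\nabla v\|_{L^2(Z_{\lambda r}(x,t))}\,|\psi|_r .$$
This is required for every $t\in\mathbb R$, every solution of $\mathcal P_Av=0$ in $Z_{\lambda r}(x,t)$, and every $\psi:\mathbb R^{d+1}\to\mathbb R^{m\times d}$ vanishing outside $Z_r(x,t)$.

The defect is at most $\|A-a\|_\infty$. Replacing $a$ by $a'$ changes it by at most $\|a-a'\|_\infty$.

**Lemma 3.1 (stability).** *Let $A,A'$ satisfy (1.1), let $\lambda\in\{2,4\}$, and put $\eta=\sup_t\|A-A'\|_{\underline L^q(Z_{\lambda r}(x,t))}$. Then*
$$\mathcal D_{2\lambda}(A,a;x,r)\le\mathcal D_\lambda(A',a;x,r)+C(1+\|a\|_\infty)\eta .$$

*Proof.* Let $\mathcal P_Av=0$ in $Z_{2\lambda r}$. Let $w$ solve $\mathcal P_{A'}w=\operatorname{div}((A'-A)\nabla v)$ in $Z_{\lambda r}$, with zero initial and lateral data. Then $\mathcal P_{A'}(v+w)=0$. The energy estimate, Hölder's inequality and (1.2) give
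$$\|\nabla w\|_{L^2(Z_{\lambda r})}+\|(A-A')\nabla v\|_{L^2(Z_{\lambda r})}\le C\eta\|\nabla v\|_{L^2(Z_{2\lambda r})}.$$
Now test the identity
$$(A-a)\nabla v=(A'-a)\nabla(v+w)+(A-A')\nabla v-(A'-a)\nabla w$$
against $\psi$, and use $\mathcal D_\lambda(A',a;x,r)\le\mu^{-1}+\|a\|_\infty$. ∎

### Periodic coefficients

For the rest of this section, $A$ is periodic in $x$ with respect to $\Lambda=L\mathbb Z^d$, where
$$|L-\kappa I|\le\kappa/2.\tag{3.1}$$
The number $\kappa\le1/(2\sqrt d)$ is fixed below. Let $Y=L[-\frac12,\frac12)^d$, and let $\langle\cdot\rangle$ denote the average over $Y$. Put
$$\vartheta(s)=(1-|s|)_+,\qquad\phi(x)=\prod_i\vartheta\big((L^{-1}x)_i\big).$$
Then $\operatorname{supp}\phi\subset B_1$, $\phi\ge2^{-d}$ on $Y$, and $\sum_{z\in\Lambda}\phi(\cdot-z)=1$.

For $\xi\in\mathbb R^{m\times d}$, solve $\mathcal P_A(\xi x+\chi)=0$ for $t>-n$, with $\chi$ periodic and $\chi(\cdot,-n)=0$. Then $\langle\chi\rangle=0$, and
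$$\tfrac d{dt}\langle|\chi|^2\rangle+\mu\langle|\nabla\chi|^2\rangle\le\mu^{-3}|\xi|^2,\qquad\langle|\chi|^2\rangle\le C\kappa^2\langle|\nabla\chi|^2\rangle .$$
Take weak limits as $n\to\infty$ along a subsequence. This gives entire solutions $w_\xi=\xi x+\chi_\xi$, linear in $\xi$, with $\chi_\xi$ periodic and
$$\sup_t\langle|\chi_\xi|^2\rangle\le C\kappa^2|\xi|^2,\qquad\sup_t\int_t^{t+1}\langle|\nabla w_\xi|^2\rangle\le C|\xi|^2.\tag{3.2}$$
Here $C$ is independent of $\kappa$. Testing the equation with $\chi_\xi$ gives
$$\langle A\nabla w_\xi\rangle\cdot\xi=\langle A\nabla w_\xi\cdot\nabla w_\xi\rangle+\tfrac12\tfrac d{dt}\langle|\chi_\xi|^2\rangle .$$
Since $\langle\nabla w_\xi\rangle=\xi$, we can fix $\kappa=\kappa(d,m,\mu)$ so small that, for every $n\in\mathbb Z$,
$$\int\vartheta(t-n)\langle A\nabla w_\xi\rangle\cdot\xi\,dt\ge(\mu-C\kappa^2)|\xi|^2\ge\tfrac\mu2|\xi|^2.\tag{3.3}$$
From now on constants may depend on $\kappa$.

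**Lemma 3.2.** *Let $R\ge64$, let $\mathcal P_Av=0$ in $Z_{2R}(X_0)$, and let $\mathcal V=(\Lambda\times\mathbb Z)\cap Z_{R+1}(X_0)$. There are matrices $\xi_\nu$ such that*
$$\sum_{\nu\in\mathcal V}\|\nabla v-\nabla w_{\xi_\nu}\|^2_{L^2(Z_8(\nu))}\le CR^{-2}\|\nabla v\|^2_{L^2(Z_{2R}(X_0))}.$$

*Proof.* Write $X_0=(x_0,t_0)$. For $y\in\Lambda\cap B_9$, the difference $\partial^yv=v(\cdot+y,\cdot)-v$ is a solution. By Caccioppoli's inequality,
$$\|\nabla\partial^yv\|_{L^2(Z_{3R/2}(X_0))}\le CR^{-1}\|\partial^yv\|_{L^2(Z_{7R/4}(X_0))}\le CR^{-1}\|\nabla v\|_{L^2(Z_{2R}(X_0))}.\tag{3.4}$$

Fix $z\in\Lambda\cap B_{R+1}(x_0)$ and translate so that $z=0$. Put
$$\sigma(t)^2=\sum_{y\in\Lambda\cap B_9}\|\nabla\partial^yv(t)\|^2_{L^2(B_1)} .$$
Let $\ell_i=Le_i$ and $(h)_\phi=\int\phi h/\int\phi$. Define the matrix $\xi(t)$ by $\xi(t)\ell_i=(\partial^{\ell_i}v(t))_\phi$. This definition, and the equation for $\partial^{\ell_i}v$ tested with $\phi$, give
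$$|\xi(t)|\le C\|\nabla v(t)\|_{L^2(B_2)},\qquad|\xi'(t)|\le C\sigma(t).\tag{3.5}$$

Let $V=v-w_{\xi(t)}-p(t)$, with $p(t)\in\mathbb R^m$ chosen so that $(V)_\phi=0$. Put
$$G(t)=\|\nabla V(t)\|_{L^2(B_8)},\qquad e(t)=\int\phi|V|^2 .$$
We have $\partial^{\ell_i}V=\partial^{\ell_i}v-(\partial^{\ell_i}v)_\phi$ and $\nabla\partial^yV=\nabla\partial^yv$. The cells $y+Y$ with $y\in\Lambda\cap B_9$ cover $B_8$. These facts and Poincaré's inequality give
$$\|\partial^{\ell_i}V\|_{H^1(B_1)}\le C\sigma,\qquad\|V\|_{L^2(B_1)}\le CG,\qquad G^2\le C\int\phi|\nabla V|^2+C\sigma^2.\tag{3.6}$$

Test $\mathcal P_AV=-w_{\xi'(t)}-p'(t)$ with $\phi V$. The term containing $p'$ vanishes. By (3.2), (3.5) and (3.6),
$$\tfrac12e'+\mu\int\phi|\nabla V|^2\le\Big|\int h\cdot\nabla\phi\Big|+C\sigma G,\qquad h=(A\nabla V)^TV .$$
With $s=L^{-1}x$ we have
$$\ell_i\cdot\nabla\phi=k_i-k_i(\cdot-\ell_i),\qquad k_i=\mathbf 1_{(-1,0)}(s_i)\prod_{j\ne i}\vartheta(s_j).$$
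Both $k_i$ and $k_i(\cdot-\ell_i)$ are supported in $B_1$. By the periodicity of $A$,
$$\partial^{\ell_i}h=(A\nabla\partial^{\ell_i}V)^TV(\cdot+\ell_i)+(A\nabla V)^T\partial^{\ell_i}V .$$
Hence $|\int h\cdot\nabla\phi|\le C\sum_i\int k_i|\partial^{\ell_i}h|\le C\sigma G$. With (3.6) and Young's inequality, we obtain
$$e'+cG^2\le C\sigma^2 .$$

By (3.2) and (3.5), $e(t)\le C\|\nabla v(t)\|^2_{L^2(B_2)}$. Integrating the differential inequality against a cutoff in time therefore gives
$$\int_{|t-t_0|<(5R/4)^2}G^2\,dt\le C\int_{|t-t_0|<(3R/2)^2}\Big(\sigma^2+R^{-2}\|\nabla v(t)\|^2_{L^2(B_2)}\Big)dt .$$
For $\nu=(z,n)\in\mathcal V$ take $\xi_\nu=\xi(n)$. By (3.2), (3.5) and linearity in $\xi$,
$$\|\nabla v-\nabla w_{\xi_\nu}\|^2_{L^2(Z_8(\nu))}\le C\int_{|t-n|<64}(G^2+\sigma^2)\,dt .$$
Sum over $n$, then over $z$, and apply (3.4). ∎

The next proposition is the main step. The new defect is bounded by a small multiple of the old defect, with no additive error.

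**Proposition 3.3 (contraction).** *Let $A$ be periodic as above, let $a(t)$ be bounded, and put $\delta=\mathcal D_8(A,a;0,1)$. There is $E=E(t)$ with $\|E\|_\infty\le C\delta$ such that*
$$\mathcal D_2(A,a+E;x,R)\le CR^{-1/2}\delta\qquad(x\in\mathbb R^d,\ R\ge64).$$
*If $a=0$, then $E\xi\cdot\xi\ge\frac\mu2|\xi|^2$.*

*Proof.* For $\nu=(z,n)\in\Lambda\times\mathbb Z$ put
$$\zeta_\nu(x,t)=\phi(x-z)\vartheta(t-n),\qquad Y_\nu=(z+Y)\times[n-\tfrac12,n+\tfrac12).$$
The $\zeta_\nu$ form a partition of unity, and $\zeta_\nu$ vanishes outside $Z_1(\nu)$. The sets $Y_\nu\subset Z_1(\nu)$ tile $\mathbb R^{d+1}$. Define $E=E_n$ on $[n-\frac12,n+\frac12)$, where
$$E_n\xi=\int\vartheta(t-n)\langle(A-a)\nabla w_\xi\rangle\,dt .$$
The last assertion of the proposition is (3.3). By periodicity,
$$\int\zeta_\nu(A-a)\nabla w_\xi=|Y|\,E_n\xi=\int_{Y_\nu}E\nabla w_\xi.\tag{3.7}$$
Also by periodicity, $\mathcal D_8(A,a;z,1)=\delta$ for all $z\in\Lambda$. So (3.7) and (3.2) give $|E_n|\le C\delta$.

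Let $v$, $\mathcal V$ and $\xi_\nu$ be as in Lemma 3.2. Let $\psi$ vanish outside $Z_R(X_0)$, with $|\psi|_R\le1$. Then
$$\int(A-a-E)\nabla v\cdot\psi=\sum_{\nu\in\mathcal V}T_\nu(v,\psi),\qquad T_\nu(v,\psi)=\int\zeta_\nu(A-a)\nabla v\cdot\psi-\int_{Y_\nu}E\nabla v\cdot\psi .$$
By (3.7), $T_\nu(w_\xi,\psi(\nu))=0$ for every $\xi$. Therefore
$$T_\nu(v,\psi)=T_\nu\big(v,\psi-\psi(\nu)\big)+T_\nu\big(v-w_{\xi_\nu},\psi(\nu)\big).$$
Both $v$ and $v-w_{\xi_\nu}$ are solutions in $Z_8(\nu)$, and $|\zeta_\nu(\psi-\psi(\nu))|_1\le CR^{-1/2}$. The definition of $\delta$ and the bound on $E$ give
$$|T_\nu(v,\psi)|\le C\delta\Big(R^{-1/2}\|\nabla v\|_{L^2(Z_8(\nu))}+\|\nabla v-\nabla w_{\xi_\nu}\|_{L^2(Z_8(\nu))}\Big).$$
Since $\#\mathcal V\le C|Z_R|$, the Cauchy–Schwarz inequality and Lemma 3.2 finish the proof. ∎

## 4. Effective coefficients at every scale

We return to a general $A$ satisfying (1.1). Let $s\le s'$ be powers of two and let $|y|\le s'$. Repeated use of the definition of $\omega_l$, together with (1.3), produces $z$ with $|z|\le s$ and
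$$\|A^y-A^z\|_{(\tau)}\le2\max(1,s'/\tau)^{1/4}\sum_{s\le2^l<s'}\omega_l\qquad\text{for all }\tau>0.\tag{4.1}$$
Given powers of two $K$ and $r_0$, put
$$r_j=K^jr_0,\qquad\eta_j=\sum_{r_{j-1}\le2^l<r_j}\omega_l .$$

**Proposition 4.1.** *There are $K\ge64$ and $c_0,\mu_1>0$, depending only on $d,m,\mu$, with the following property. If $\sum_{j=0}^J\eta_j\le c_0$, there are coefficients $a_0=0,a_1(t),\dots,a_J(t)$ such that $a_1,\dots,a_J$ satisfy (1.1) with constant $\mu_1$, and the numbers*
$$\delta_j=\sup_{|x|\le r_j}\mathcal D_4(A,a_j;x,r_j)$$
*satisfy*
$$\sum_{j=0}^J\delta_j\le C,\qquad\|a_{j+1}-a_j\|_\infty\le C(\delta_j+\eta_j)\quad(j<J).$$

*Proof.* Take $K\ge\max(64,2\sqrt d/\kappa)$. The constants $C,C_0,C_1$ in this proof do not depend on $K$. Suppose $a_j$ has been constructed, and rescale so that $r_j=1$.

Apply (4.1) with $y=\kappa e_i$, $s'=1$ and $s=1/K$. The vectors $\ell_i=y-z$ satisfy
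$$|\ell_i-\kappa e_i|\le1/K,\qquad\|A^{\ell_i}-A\|_{(1)}\le2\eta_j .$$
The matrix $L$ with columns $\ell_i$ satisfies (3.1). By the triangle inequality, $\|A^y-A\|_{(1)}\le C|y|\eta_j$ for $y\in\Lambda=L\mathbb Z^d$.

Let $A'$ be the $\Lambda$-periodic extension of $A|_{Y\times\mathbb R}$. It satisfies (1.1) and equals $A^{-y}$ on $(y+Y)\times\mathbb R$. Summing over cells gives
$$\|A-A'\|_{\underline L^q(Z_s(x,t))}\le Cs\,\eta_j\qquad(s\ge1,\ |x|\le s,\ t\in\mathbb R).$$

Put $\delta'=\mathcal D_8(A',a_j;0,1)$. Let $E$ be given by Proposition 3.3 for $A'$ and $a_j$, and set $a_{j+1}=a_j+E$. Then $\|E\|_\infty\le C\delta'$. That proposition and two applications of Lemma 3.1 give
$$\delta'\le\delta_j+C(1+\|a_j\|_\infty)\eta_j,\qquad\delta_{j+1}\le CK^{-1/2}\delta'+C(1+\|a_{j+1}\|_\infty)K\eta_j .$$

For $j=0$ we have $\delta_0,\delta'\le\mu^{-1}$. Hence $\|a_1\|_\infty\le C_0$, and $a_1\xi\cdot\xi\ge\frac\mu2|\xi|^2$ by Proposition 3.3.

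As long as $\|a_j\|_\infty\le C_0+1$, we have $\delta'\le C$ and hence $\|a_{j+1}\|_\infty\le C$. Therefore
$$\|a_{j+1}-a_j\|_\infty\le C_1(\delta_j+\eta_j),\qquad\delta_{j+1}\le C_1K^{-1/2}\delta_j+C_1K\eta_j .$$
If $C_1K^{-1/2}\le\frac12$, summing these inequalities yields
$$\sum_{i=1}^{j+1}\delta_i\le\beta:=2C_1K^{-1/2}\mu^{-1}+2C_1Kc_0,\qquad\|a_{j+1}-a_1\|_\infty\le C_1(\beta+c_0).$$
Choose $K$ large, and then $c_0$ small, so that $C_1(\beta+c_0)\le\mu/4$. Then $\|a_{j+1}\|_\infty\le C_0+1$ and $a_{j+1}\xi\cdot\xi\ge\frac\mu4|\xi|^2$, so the induction continues. ∎

We now fix $K$ and $c_0$. The next result allows test functions that do not vanish at the boundary of the domain.

**Proposition 4.2.** *Under the same hypothesis, there are $\beta_1,\dots,\beta_J\ge0$ with $\sum\beta_j\le C$ and the following property. Let $1\le j\le J$ and $r_{j-1}<\rho\le r_j$. Let $\mathcal O\subset Z_\rho(0)$ be open, with*
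$$|\{X\in\mathcal O:\operatorname{dist}(X,\mathcal O^c)\le s\}|\le C_*s\rho^{d+1}\qquad(s>0).\tag{4.2}$$
*If $\mathcal P_Av=0$ in $\mathcal O$, then for every $\psi$ defined on $\mathcal O$,*
$$\Big|\int_{\mathcal O}(A-a_j)\nabla v\cdot\psi\Big|\le CC_*^{1/2}\beta_j\,\rho^{(d+2)/2}\|\nabla v\|_{L^2(\mathcal O)}|\psi|_\rho .$$

*Proof.* Let $0\le i\le j$ and $|x|\le r_j$. By (4.1) there is $z$ with $|z|\le r_i$ and
$$\|A^x-A^z\|_{(4r_i)}\le2K^{(j-i)/4}\sum_{l=i+1}^j\eta_l .$$
Apply Lemma 3.1 to $A^x$ and $A^z$ at the origin, with $a=a_i$. Then replace $a_i$ by $a_j$, using Proposition 4.1. The result is
$$\mathcal D_8(A,a_j;x,r_i)\le CK^{(j-i)/4}\Sigma_{ij},\qquad\Sigma_{ij}:=\sum_{l=i}^j(\delta_l+\eta_l).\tag{4.3}$$

Assume $|\psi|_\rho=1$, and extend $\psi$ to $\mathbb R^{d+1}$ with $|\psi|_\rho\le C$. Put $\mathsf d=\operatorname{dist}(\cdot,\mathcal O^c)$ and $h_i=\min(1,(\mathsf d/r_i-9)_+)$. Since $\mathsf d\le\rho$, we have $h_j=0$. Thus
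$$1=(1-h_0)+\sum_{i=0}^{j-1}(h_i-h_{i+1}).$$
We split the integral accordingly. Write $\mathsf V=C_*^{1/2}\rho^{(d+2)/2}\|\nabla v\|_{L^2(\mathcal O)}$. By (4.2) and the Cauchy–Schwarz inequality, the term with $1-h_0$ is at most $CK^{-j/2}\mathsf V$.

For the $i$-th term, take a partition of unity $\{\zeta\}$ on $\mathbb R^{d+1}$ such that each $\zeta$ vanishes outside a ball $Z_{r_i}(X_\zeta)$, $|\zeta|_{r_i}\le C$, and the balls $Z_{8r_i}(X_\zeta)$ have bounded overlap. Then $|\zeta(h_i-h_{i+1})\psi|_{r_i}\le C$.

The function $h_i-h_{i+1}$ is supported in $\{9r_i\le\mathsf d\le10r_{i+1}\}$. So every $\zeta$ that contributes satisfies
$$Z_{8r_i}(X_\zeta)\subset\mathcal O_i:=\mathcal O\cap\{\mathsf d\le19r_{i+1}\}.$$
Apply (4.3) to each piece and sum by Cauchy–Schwarz. By (4.2), the $i$-th term is at most
$$CK^{(j-i)/4}\Sigma_{ij}|\mathcal O_i|^{1/2}\|\nabla v\|_{L^2(\mathcal O)}\le CK^{-(j-i)/4}\Sigma_{ij}\mathsf V .$$
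We may therefore take $\beta_j=K^{-j/2}+\sum_{i<j}K^{-(j-i)/4}\Sigma_{ij}$. Finally,
$$\sum_j\beta_j\le C+\sum_l(\delta_l+\eta_l)\sum_{i\le l\le j}K^{-(j-i)/4}\le C .\qquad∎$$

## 5. Two local estimates

In the interior case let $B_\rho^*=B_\rho$, and let $\mathcal A$ be the space of affine functions of $x$. In the boundary case let $B_\rho^*=B_\rho\cap\{x_d>0\}$ and $\mathcal A=\{x_de:e\in\mathbb R^m\}$. Put $Q_\rho^*=B_\rho^*\times(-\rho^2,0)$.

In the boundary case, the solutions in this section vanish on $\{x_d=0\}$. Constants depend only on the dimensions and the ellipticity.

**Lemma 5.1.** *If $\mathcal P_AU=F+\operatorname{div}g$ in $Q_\rho^*$, then*
$$\rho^{-1}\|U\|_{\underline L^2(Q^*_{\rho/2})}+\|\nabla U\|_{\underline L^2(Q^*_{\rho/2})}\le C\Big(\rho^{-1}\|U\|_{\underline L^1(Q_\rho^*)}+\rho\|F\|_{\underline L^2(Q_\rho^*)}+\|g\|_{\underline L^2(Q_\rho^*)}\Big).$$

*Proof.* Take $\rho=1$ and $k=(d+4)/2$. Let $\zeta$ be a cutoff that equals $1$ on $Q_{1/2}$ and vanishes near the parabolic boundary of $Q_1$. The energy inequality gives
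$$\mathcal E:=\sup_t\|\zeta^kU(t)\|_2+\|\nabla(\zeta^kU)\|_2\le C\big(\|\zeta^{k-1}U\|_2+\|F\|_2+\|g\|_2\big).$$
By Hölder's inequality and the parabolic Sobolev inequality,
$$\|\zeta^{k-1}U\|_2\le\|\zeta^kU\|_{2(d+2)/d}^{1-1/k}\|U\|_1^{1/k}\le C\mathcal E^{1-1/k}\|U\|_1^{1/k}.$$
Young's inequality finishes the proof. ∎

**Lemma 5.2.** *Let $a(t)$ be measurable and elliptic, and let $\mathcal P_aV=b\in L^\infty$ in $Q_\rho^*$. Then, on $Q^*_{\rho/4}$,*
$$|\nabla V|_\rho\le C\big(\rho^{-1}\|V\|_{\underline L^1(Q_\rho^*)}+\rho\|b\|_\infty\big).$$
*If $b=0$, there is $P\in\mathcal A$ such that $|V(X)-P(x)|\le C(|X|/\rho)^{3/2}\|V\|_{\underline L^1(Q_\rho^*)}$ on $Q^*_{\rho/4}$.*

This belongs to the Schauder theory for systems with coefficients measurable in time; see Dong and Zhang [DZ]. We recall a proof.

*Proof.* Take $\rho=1$. Lemma 5.1 controls $V$ in $L^2(Q^*_{1/2})$. Suppose first that $b=0$.

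In the interior case, all spatial derivatives of $V$ are solutions. Energy estimates and Sobolev embedding bound them locally, and the equation then bounds their time derivatives. Both claims follow.

In the boundary case, each tangential derivative $V'=\partial_{x'}^\gamma V$ is a solution vanishing on $\{x_d=0\}$. So $V'$ and $\nabla V'$ are controlled locally in $L^2$. Let $\mathcal P_0=\partial_t-a_{dd}(t)\partial_d^2-\Delta_{x'}$, where $a_{dd}$ is the corresponding $m\times m$ block of $a$. Then
$$|\mathcal P_0V'|\le C|\nabla\nabla_{x'}V'|,$$
and this persists under odd reflection in $x_d$.

The fundamental matrix of $\mathcal P_0$ is obtained by Fourier transform in $x$. It satisfies the usual Gaussian bounds for all spatial derivatives and one time derivative. Represent a cutoff of $V'$ by this kernel and use Young's inequality. If all $V'$ and $\nabla V'$ are locally in $L^p$, they are then locally in $L^{p_1}$ whenever $1/p-1/p_1<1/(d+2)$.

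After finitely many steps they are bounded. One more step shows that $\nabla V$ is parabolically Hölder continuous with exponent $3/4$. Integrating in $x_d$ gives the second claim, even with exponent $7/4$, for $P=x_d\,\partial_dV(0)$.

For general $b$, consider a cylinder of radius $s$ that is either interior or centered on $\{x_d=0\}$. Subtract from $V$ the solution with right side $b$ and zero initial and lateral data. Its $\underline L^2$ norm is at most $Cs^2\|b\|_\infty$. By the homogeneous case, the excess $h(s)=s^{-1}\min_P\|V-P\|_{\underline L^1}$ on these cylinders satisfies
$$h(\theta s)\le C\theta^{3/4}h(s)+C_\theta s\|b\|_\infty .$$
Campanato's iteration gives the first claim, with Hölder exponent $1/2$. ∎

## 6. Proof of Theorem 1

Write $\mathsf F=\mathsf F_R$.

**Step 1: reduction to small $W$.** It suffices to prove (1.4), with $C=C(d,m,\mu,\alpha)$, under the assumption $W(r,R)\le c_0$.

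To see this, run through the indices $j$ with $r\le2^j\le R$. Mark $j$ whenever the sum of the $\omega_i$ since the previous mark exceeds $c_0$. The number $n$ of marks is at most $W(r,R)/c_0$. Remove from $[r,R]$ the intervals $(2^{j-1},2^{j+1})$ with $j$ marked. At most $n+1$ closed intervals remain, and $W\le c_0$ on each.

As $\rho$ decreases across a remaining interval, $\|\nabla u\|_{\underline L^2(D_\rho)}+\mathsf F$ grows by at most a fixed factor, by the special case. The same holds across a removed interval, by comparison of volumes. The total factor $C^{2n+1}$ has the required form.

So assume $W(r,R)\le c_0$. Let $r_{-1}=r_0/K$ be the least power of two that is at least $r$. Let $J$ be the largest integer with $r_J\le R/8$. If $J<1$, then $R\le Cr$ and the estimate is trivial. Otherwise $\sum_{j=0}^J\eta_j\le c_0$, and Section 4 applies.

**Step 2: flattening.** In the interior case let $\Phi$ be the identity, and set $\hat f=0$, $h=0$ and $\xi_0=0$.

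In the boundary case let $\Phi(x,t)=(x',x_d+\varphi(x'),t)$. This map preserves volume. For $\rho\le R/8$, its spatial Jacobian differs from $I$ by at most $(\rho/R)^\alpha$ on $Q_\rho^*$, and
$$D_{\rho/2}\subset\Phi(Q_\rho^*)\subset D_{2\rho}.$$
Choose a smooth kernel $k(y',s)$ of integral one, even in $y'$ and supported in $\{|y'|<1,\ 0<s<1\}$. Define on $Q^*_{R/8}$
$$\hat f(x,t)=\int f(x'-x_dy',\,t-x_d^2s)\,k(y',s)\,dy'ds,\qquad\xi_0=(\nabla'f(0),0).$$
This extension reproduces affine functions of $x'$. Subtracting the first-order Taylor polynomial of $f$ at $(x',t)$ and differentiating the kernel gives
$$|\nabla\hat f-\xi_0|\le C\mathsf F(|X|/R)^\alpha,\qquad|\partial_t\hat f|\le C\mathsf FR^{-\alpha}x_d^{\alpha-1}.$$
Hence $\partial_t\hat f=\operatorname{div}h$, where $h=\big(\int_0^{x_d}\partial_t\hat f\big)\otimes e_d$ satisfies $|h|\le C\mathsf F(x_d/R)^\alpha$.

In both cases put $\tilde u=u\circ\Phi$ and $U=\tilde u-\hat f$. In the boundary case $U$ vanishes on $\{x_d=0\}$. Fix $\rho\le R/8$, and subtract from $g$ its mean over $D_{2\rho}$, which does not change the equation. Changing variables, we obtain in $Q_\rho^*$
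$$\mathcal P_{\tilde A}\tilde u=\tilde F+\operatorname{div}\tilde g,\qquad\mathcal P_{\tilde A}U=\tilde F+\operatorname{div}(\tilde g-h+\tilde A\nabla\hat f).\tag{6.1}$$
Here $\tilde A$ is uniformly elliptic, $|\tilde A-A\circ\Phi|\le C(\rho/R)^\alpha$, $|\xi_0|\le\mathsf F$, and on $Q_\rho^*$
$$\rho\|\tilde F\|_{\underline L^2}+\|\tilde g\|_{\underline L^2}+\|h\|_\infty+\|\nabla\hat f-\xi_0\|_\infty\le C(\rho/R)^\alpha\mathsf F.\tag{6.2}$$

Define
$$H(\rho)=\rho^{-1}\min_{P\in\mathcal A}\|U-P\|_{\underline L^1(Q_\rho^*)},$$
and let $P_\rho$ be a minimizer. Put $S(\rho)=|\nabla P_\rho|$ and $N(\rho)=H(\rho)+S(\rho)+\mathsf F$. Lemma 5.1, applied to $U-P_\rho(0)$, gives
$$\|\nabla\tilde u\|_{\underline L^2(Q^*_{\rho/2})}\le CN(\rho).\tag{6.3}$$

**Step 3: the flux error.** Let $\rho\in(r_0,r_J]$ be a power of two, with $r_{j-1}<\rho\le r_j$. Put
$$s=\rho/2,\qquad a=a_j,\qquad\Theta(\rho)=\beta_j+(\rho/R)^\alpha .$$
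The sum of $\Theta(\rho)$ over all these $\rho$ is at most $C$.

The set $\mathcal O=\Phi(Q_s^*)\subset Z_\rho(0)$ satisfies (4.2) with $C_*=C(d)$. Apply Proposition 4.2 and change variables, which adds a relative error $C(\rho/R)^\alpha$. Every solution of $\mathcal P_{\tilde A}v=0$ in $Q_s^*$ thus satisfies
$$\frac1{|Q_s^*|}\Big|\int_{Q_s^*}(\tilde A-a)\nabla v\cdot\psi\Big|\le C\Theta(\rho)\|\nabla v\|_{\underline L^2(Q_s^*)}|\psi|_\rho.\tag{6.4}$$
Since $\operatorname{div}(a(t)\xi_0)=0$, equation (6.1) can be written as
$$\mathcal P_aU=\tilde F+\operatorname{div}G,\qquad G=(\tilde A-a)\nabla\tilde u+\tilde g-h+a(\nabla\hat f-\xi_0).$$

Let $v_1$ solve $\mathcal P_{\tilde A}v_1=\tilde F+\operatorname{div}\tilde g$ in $Q_s^*$, with zero initial and lateral data. By (6.2), $\|\nabla v_1\|_{\underline L^2(Q_s^*)}\le C(\rho/R)^\alpha\mathsf F$. Apply (6.4) to $v=\tilde u-v_1$, and use (6.2) and (6.3). This gives
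$$\frac1{|Q_s^*|}\Big|\int_{Q_s^*}G\cdot\psi\Big|\le C\Theta(\rho)N(\rho)|\psi|_\rho.\tag{6.5}$$

**Step 4: duality.** Let $w$ solve
$$\mathcal P_aw=\mathbf 1_{Q_s^*}\tilde F+\operatorname{div}(\mathbf 1_{Q_s^*}G)\quad\text{in }B^*_{4s}\times(-s^2,0),$$
with zero initial and lateral data. Let $b$ vanish outside $Q_s^*$, with $|b|\le1$. Let $z$ solve
$$-\partial_tz-\operatorname{div}(a^T\nabla z)=b\quad\text{in }B^*_{4s}\times(-s^2,\infty),$$
with zero lateral data and $z=0$ for $t\ge0$.

The energy estimate gives $\|z\|_{L^2}\le Cs^2|Q_s^*|^{1/2}$. The reflection $t\mapsto-s^2-t$ preserves $Q_s^*$ and turns this problem into a forward problem on $Q^*_{4s}$. So Lemma 5.2 gives $|\nabla z|_\rho\le Cs$ on $Q_s^*$.

We have $\int w\cdot b=\int_{Q_s^*}(\tilde F\cdot z-G\cdot\nabla z)$. Using (6.2) and (6.5), and taking the supremum over $b$, we get
$$\|w\|_{\underline L^1(Q_s^*)}\le C\rho\,\Theta(\rho)N(\rho).\tag{6.6}$$

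**Step 5: iteration.** The function $V=U-P_\rho-w$ solves $\mathcal P_aV=0$ in $Q_s^*$. In the boundary case it vanishes on $\{x_d=0\}$. By Lemma 5.2 and (6.6), for $0<\theta\le1/8$,
$$H(\theta\rho)\le C\theta^{1/2}H(\rho)+C\theta^{-d-3}\Theta(\rho)N(\rho).$$
Fix $\theta$, a power of two, with $C\theta^{1/2}\le\frac12$. Comparing $P_{\theta\rho}$ with $P_\rho$ on $Q^*_{\theta\rho}$ gives
$$S(\theta\rho)\le S(\rho)+C_2H(\rho)$$
for some $C_2\ge1$. Therefore $\Psi=2C_2H+S+\mathsf F$ satisfies
$$\Psi(\theta\rho)\le\big(1+C\Theta(\rho)\big)\Psi(\rho).$$
Since $\sum\Theta(\rho)\le C$, we obtain $N(\rho)\le CN(r_J)$ for every $\rho=\theta^nr_J>r_0$.

At the top scale $r_J$, which is comparable to $R$, we have
$$N(r_J)\le C\big(\|\nabla u\|_{\underline L^2(D_R)}+\mathsf F\big).$$
In the boundary case this follows from Poincaré's inequality on time slices. In the interior case one also uses the equation to bound the variation in time of a weighted spatial mean of $u$.

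Finally, choose $\rho=\theta^nr_J$ in $(r_0,r_0/\theta]$. Then $4r\le\rho\le Cr$, so $D_r\subset\Phi(Q^*_{\rho/2})$ and the two sets have comparable volumes. By (6.3),
$$\|\nabla u\|_{\underline L^2(D_r)}\le CN(\rho)\le C\big(\|\nabla u\|_{\underline L^2(D_R)}+\mathsf F\big).\qquad∎$$

## 7. Sharpness

We use stationary examples of the classical type found in [Me, JMV]. Let $d=2$, $m=1$ and $\hat x=x/|x|$, and put
$$A=\hat x\otimes\hat x+b(|x|)(I-\hat x\otimes\hat x),\qquad u=p(|x|)\,\hat x_1 .$$
Away from the origin, $\operatorname{div}(A\nabla u)=0$ exactly when $s(sp')'=bp$. In the examples below $u\in H^1$ near the origin, so the equation holds across it.

**The exponential factor.** Take $p=s^{1-\tau}$ and $b=(1-\tau)^2$, with $0<\tau\le\frac12$. By scaling, $\omega_j$ is a positive constant, and it is at most $4\tau$. Hence
$$\frac{\|\nabla u\|_{\underline L^2(Q_r)}}{\|\nabla u\|_{\underline L^2(Q_R)}}=(R/r)^\tau\ge2^{W(r,R)/4-1/2}.$$
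So the factor $e^{CW}$ in Theorem 1 cannot be replaced by a subexponential function of $W$.

**The scale $\varepsilon$.** Restrict the same $A$ to $[-\frac12,\frac12)^2$, extend it periodically, and rescale by $\varepsilon$. With $R=\varepsilon/2$, the ratio above is unbounded as $r/\varepsilon\to0$. So the range in Corollary 3(a) is optimal up to a constant factor.

**The entropy endpoint.** Take $p=s\log(1/s)$ and $b=1-2/\log(1/s)$ for $s<e^{-4}$. Extend $A$ to a periodic elliptic matrix that is smooth away from $\mathbb Z^2$.

Near the origin, $|A-I|\le C/\log(1/|x|)$ and $|\nabla A|\le C/|x|$. Treating $|x|\le2\sqrt s$ and $|x|>2\sqrt s$ separately, we see that $A$ has modulus of continuity $C/\log(1/s)$ for small $s$.

Thus $\log\mathcal N(\eta)\le C/\eta$ for $\varepsilon=0$, while $\|\nabla u\|_{\underline L^2(Q_r)}\to\infty$ as $r\to0$. By contrast, Theorem 2 applies whenever $\log\mathcal N(\eta)\le C\eta^{-1}|\log\eta|^{-1-\tau}$ for small $\eta$ and some $\tau>0$. The example also shows that Dini continuity in Corollary 3(b) cannot be weakened to continuity.
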